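# Inference for monotone cointegration under unknown persistence and endogeneity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider $Z_t=f(X_t)+W_t$ with $f$ monotone and $X_t$ possibly nonstationary. For null recurrent regressors, only consistency and a rate were known for the isotonic least squares estimator, and only with strictly exogenous errors. We prove that the estimator has a Chernoff limit and that its likelihood ratio statistic has the same pivotal limit as for i.i.d. data. This gives asymptotically exact confidence intervals that require no knowledge of the regressor's dynamics. Under smoothness and moment conditions, the result holds for Harris chains with no regular variation assumption, and uniformly over a class of linear processes running from stationary to fractional of order below $3/2$. Endogenous, serially correlated errors are allowed above a persistence threshold, which is sharp for autoregressions. For regressors with arbitrary feedback from the past, the result can fail, along subsequences, at only countably many points.

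## 1. Introduction

We observe $Z_t=f(X_t)+W_t$, $1\le t\le n$, with $f$ nondecreasing, and want a confidence interval for $f(x_0)$. In cointegration, the persistence of $X$ is unknown, and $W$ is typically correlated with $X$ and with its own past.

### Previous results

**Monotone cointegration.** Bertail, Durot and Fernández [5] introduced the isotonic estimator for this problem. They obtained the rate $u(n)^{-1/3}$, where $u(n)=n$ for a positive recurrent chain and $u(n)=n^\beta L(n)$ for a $\beta$-null recurrent chain. Their errors are independent and centred given the whole regressor path. They give no limit law.

**Monotone regression.** For independent data, the Chernoff limit is classical [6, 22], and the pivotal likelihood ratio limit is due to Banerjee and Wellner [4] and Banerjee [3]. Recent inference methods [8, 17] also assume independence. Stationary dependent errors on a fixed design are treated in [1, 2].

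**Kernel estimators.** Here inference has been developed one class of regressors at a time:

- $\beta$-null recurrent chains [15, 16];
- near-integrated and long-memory regressors with endogenous errors [20, 21];
- fractional processes of order $1/2$ and mildly integrated processes [11].

Duffy [10] proved uniform validity of an undersmoothed $t$-test over an autoregressive root, with martingale difference errors. Duffy [9] obtained uniform rates under endogeneity for Hurst index above $1/3$, which in the finite variance case means order $d>5/6$.

### What is new

To my knowledge, this paper gives the first limit law and confidence interval for the isotonic estimator with a null recurrent or integrated regressor. One interval, with one critical value, works in three settings.

1. **Arbitrary feedback (Theorem 1).** No Markov, linear or mixing structure is assumed. Coverage converges to the nominal level in $L^1(dx_0)$.
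2. **Harris chains (Theorem 2).** There are no exceptional points, and no recurrence index is needed.
3. **Linear processes (Theorem 3).** There are no exceptional points, and coverage is uniform over a nonparametric class of coefficients. Endogeneity is harmless for autoregressive roots with $1-\rho=o(n^{-1/2})$ and for fractional orders $3/4<d<3/2$.

Proposition 4 shows that exceptional points can occur in Theorem 1 and that the threshold $n^{-1/2}$ is sharp. Unlike the rate theorem of [5], our results require conditional densities and fourth moments.

The main difficulty is that the number of observations near $x_0$ stays random in the limit and is driven by the same shocks as the errors. The usual approach identifies its limit law. We instead spread the variance of a function of this number over the state space, according to where the regressor was when the information arrived. This gives a finite measure. Dependence on the noise near $x_0$ forces its limit to have an atom at $x_0$ (Lemma 8).

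## 2. Results

### 2.1 The procedure

As in [5], fix a compact interval $C$ with $x_0$ in its interior, and use the $T_n$ observations with $X_t\in C$. Put
$$\mathrm{RSS}_n(\theta)=\min\Big\{\sum_{t:X_t\in C}(Z_t-g(X_t))^2:\ g\text{ nondecreasing},\ g(x_0)=\theta\Big\}.$$
The estimator $\hat f_n(x_0)$ is any minimiser of $\mathrm{RSS}_n$. Let $\hat\sigma_n^2$ be the sample variance of those $Z_t$ with $|X_t-x_0|\le T_n^{-1/3}$, and set
$$\mathrm{LR}_n(\theta)=\{\mathrm{RSS}_n(\theta)-\min\mathrm{RSS}_n\}/\hat\sigma_n^2 .$$

For a two-sided standard Brownian motion $B$, let
$$\Psi(y)=\max_{u\ge0}\{yu-u^2-B(u)\}-\max_{u\le0}\{yu-u^2-B(u)\}.$$
Write $2\mathbb Z$ for the unique zero of $\Psi$, and put $\mathbb D=2\int_{2\mathbb Z}^0\Psi(y)\,dy$. By Lemma 9, $\mathbb Z$ has Chernoff's law and $\mathbb D$ has no atoms. Since i.i.d. Gaussian regression is a special case below, $\mathbb D$ has the Banerjee–Wellner law [3, 4]. With $d_\alpha$ its $(1-\alpha)$-quantile, the interval is
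$$\mathrm{CI}_n(x_0)=\{\theta:\mathrm{LR}_n(\theta)\le d_\alpha\}.$$

### 2.2 Arbitrary feedback

The law of $(X_t,W_t)_{t\le n}$ may depend on $n$, while $f$ and $C$ are fixed. Let $(\mathcal F_t)$ be a filtration and write $E_t=E[\,\cdot\mid\mathcal F_t]$. We assume that $X_t$ is $\mathcal F_t$-measurable and $W_t$ is $\mathcal F_{t+1}$-measurable.

For $k=0,1,2,4$, assume there are $\mathcal F_{t-1}$-measurable continuous functions $p_{t,k}$ on $C$ such that
$$E_{t-1}[W_t^k1_A(X_t)]=\int_Ap_{t,k}(x)\,dx\qquad(A\subset C\text{ Borel}).$$
Put $L_k=\sum_{t\le n}p_{t,k}$. Thus $L_0$ is a local time, $L_2/L_0$ a local variance, and $L_1/L_0$ an endogeneity bias.

Fix constants $a_n\to\infty$, which the statistician need not know. An interior point $x_0$ of $C$ is **regular** if $f'(x_0)$ exists, is positive, and the following hold.

- **(A1)** The $p_{t,0}$ are uniformly bounded, and $\sup_C(L_0+L_4)=O_P(a_n)$.
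- **(A2)** For $k=0,2$, we have $a_n/L_k(x_0)=O_P(1)$, and $\sup_{|x-x_0|\le\delta_n}|L_k(x)-L_k(x_0)|=o_P(a_n)$ whenever $\delta_n\to0$.
- **(A3)** For some events $\Omega_n$ with $P(\Omega_n)\to1$, we have $\sup_{x\in C}E[|L_1(x)|1_{\Omega_n}]=o(a_n^{2/3})$.

Condition (A3) is trivial if $E_tW_t=0$. Write $\eta_n=(\ell_n,v_n)=(L_0(x_0),L_2(x_0))/a_n$.

We say that **the classical limit holds at $x_0$** if $\mathrm{CI}_n(x_0)$ has length $O_P(T_n^{-1/3})$ and
$$\Big(\Big(\frac{L_0(x_0)^2}{4f'(x_0)L_2(x_0)}\Big)^{1/3}\big(\hat f_n(x_0)-f(x_0)\big),\ \mathrm{LR}_n(f(x_0))\Big)\Rightarrow(\mathbb Z,\mathbb D),\tag{1}$$
asymptotically independently of $\eta_n$. The coverage probability then tends to $1-\alpha$.

**Theorem 1.** *Every subsequence has a further subsequence along which the classical limit holds at all but countably many regular points. Consequently, for every Borel set $A$ of regular points,*
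$$\int_A\big|P\{f(x)\in\mathrm{CI}_n(x)\}-(1-\alpha)\big|\,dx\to0 .$$

For example, let the errors be i.i.d., centred and nondegenerate, with four moments, and let $W_t$ be independent of $X_t$ and the past. Draw $X_t$ by any rule based on past data whose density on $C$ is uniformly bounded and either vanishes or has a uniformly Lipschitz logarithm. If $\int_CL_0$ has exact order $a_n$ in probability, then every interior point with $f'>0$ is regular.

### 2.3 Harris chains

Let $(\Phi_t)_{t\ge0}$ be a Harris recurrent chain on a countably generated space, with invariant measure $\pi$ and any initial law. As in [5], assume a minorisation $P(y,\cdot)\ge s(y)\nu(\cdot)$, where $\nu$ is a probability measure and $\pi(s)>0$. Let
$$X_t=X(\Phi_t),\qquad W_t=W(\Phi_{t-1},\Phi_t,\Phi_{t+1}).$$
Then $p_{t,k}(x)=p_k(\Phi_{t-1},x)$, with $p_k(y,\cdot)$ assumed continuous. Put $\bar p_k(x)=\int p_k(y,x)\pi(dy)$ and $e(y)=\sup_{x\in C}(p_0+p_4)(y,x)$.

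**Theorem 2.** *Suppose that $p_0$ is bounded, $\pi(e)<\infty$, and $\bar p_0(x_0)$, $\bar p_2(x_0)$, $f'(x_0)$ are positive. Suppose also that either*

*(a) $p_1\equiv0$, as for martingale difference errors; or*

*(b) $\bar p_1\equiv0$ on $C$, and the sum of $e(\Phi_t)$ over a regeneration block has a finite second moment.*

*Then the classical limit holds at $x_0$. In particular, with $\sigma^2=\bar p_2(x_0)/\bar p_0(x_0)$ and $\varrho=\bar p_0(x_0)/\int_C\bar p_0$,*
$$T_n^{1/3}\big(\hat f_n(x_0)-f(x_0)\big)\Rightarrow\big(4\sigma^2f'(x_0)/\varrho\big)^{1/3}\,\mathbb Z.$$

Case (b) asks for centring only under $\pi$, so it allows endogeneity and serial correlation.

For a $\beta$-null recurrent chain, $T_n/u(n)\Rightarrow M$, a multiple of a Mittag-Leffler variable [16]. The rate of [5] therefore sharpens to
$$u(n)^{1/3}\big(\hat f_n(x_0)-f(x_0)\big)\Rightarrow\{4\sigma^2f'(x_0)/(\varrho M)\}^{1/3}\,\mathbb Z,$$
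with $M$ and $\mathbb Z$ independent. The theorem also covers chains outside that class, such as a Cauchy random walk with independent Gaussian errors, for which $T_n$ has order $\log n$.

### 2.4 Linear processes

Let $(\varepsilon_t,\zeta_t)$ be a two-sided i.i.d. sequence generating $(\mathcal F_t)$. The coordinates are centred, have unit variance, and may be dependent. Assume $E\zeta_t^4<\infty$. For $0\le l\le4$, assume that the measure $E[\zeta_t^l;\varepsilon_t\in dx]$ has a density $g_l$ with four integrable derivatives, and that $g_0>0$. Let
$$X_t=X_t^0+\sum_{j=0}^{t-1}b_j\varepsilon_{t-j},\qquad W_t=\sum_{k\ge-1}\psi_k\zeta_{t-k}.$$
Here $b_0=1$, $\sum|k\psi_k|<\infty$, $\sigma^2=\sum\psi_k^2>0$, and $X_t^0$ is $\mathcal F_0$-measurable. The innovation law and $\psi$ are fixed, but $b$ and $X^0$ may depend on $n$.

Put $s_t^2=\sum_{j<t}b_j^2$ and $a_t=\sum_{r\le t}1/s_r$. For fixed $H\in(0,1)$ and $K_0$, assume
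$$s_t\le K_0(t/r)^Hs_r\quad(1\le r\le t\le n),\qquad E(X_t^0)^2\le K_0s_t^2\quad(\sqrt n\le t\le n).\tag{2}$$

**Theorem 3.** *Assume (2) and one of the following:*

*(a) $\psi_k=0$ for all $k\ge0$ (predictive regression);*

*(b) $\zeta_t$ is independent of $\varepsilon_t$;*

*(c) $\Theta_n:=\sum_{r\le n}r^{-1/2}s_r^{-3/2}=o(a_n^{1/6})$.*

*Then the classical limit holds at every interior point of $C$ with $f'(x_0)>0$, and $L_2(x_0)/L_0(x_0)\to\sigma^2$ in probability.*

Since $b$ may vary with $n$, in cases (a) and (b) coverage converges to $1-\alpha$ uniformly over the class (2). One such class contains all of the following:

- the autoregressions $b_j=\rho^j$ with $|\rho|\le1+c/n$;
- the fractional filters $(1-L)^{-d}$ with $-1\le d\le\bar d<3/2$;
- their tempered versions $e^{-\lambda j}b_j$, $\lambda\ge0$.

Case (c) requires no exogeneity. For $\rho\in[0,1]$, we have $s_r^2\asymp\min\{r,(1-\rho)^{-1}\}$, and (c) is equivalent to $\sqrt n(1-\rho)\to0$. For fixed $d\in(1/2,3/2)$, we have $s_r\asymp r^{d-1/2}$, and (c) is equivalent to $d>3/4$.

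**Proposition 4.** *(i) There is a design for which every interior point is regular but $\mathrm{CI}_n(x_0)$ undercovers asymptotically at some $x_0$.*

*(ii) There is a Gaussian autoregression satisfying (2), with $1-\rho=n^{-1/2}$, for which the first coordinate in (1) converges to $\mathbb Z+c$ with $c>0$.*

### 2.5 Conventions

We write $a=a_n$ and $h=a^{-1/3}$. Constants $K,c>0$ may change from line to line but do not depend on $n$. For martingale differences $d_t$, we use Doob's inequality and the Burkholder and Rosenthal inequalities [14, Theorems 2.10 and 2.12]:
$$E\Big|\sum d_t\Big|^p\asymp E\Big(\sum d_t^2\Big)^{p/2}\ \ (p>1),\qquad E\Big|\sum d_t\Big|^4\le KE\Big(\sum E_{t-1}d_t^2\Big)^2+K\sum Ed_t^4 .$$

## 3. The noise near a regular point

Centring by one-step conditional densities is an idea of Wu and Mielniczuk [23]. We combine it with a truncation. Fix $R<\infty$ and put
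$$\chi_t=1\Big\{\sup_C\sum_{i\le t}(p_{i,0}+p_{i,4})\le Ra\Big\}.$$
This sequence is predictable and nonincreasing. By (A1), $\limsup_nP(\chi_n=0)\to0$ as $R\to\infty$. For $0\le k\le4$ and $A\subset C$,
$$\sum_t\chi_tE_{t-1}[|W_t|^k1_A(X_t)]\le Ra|A|.\tag{3}$$
Constants may now depend on $R$.

**Lemma 5.** *For $w_t=1$, $W_t$ or $|W_t|$, let $M^w(A)=\sum_t\chi_t\{w_t1_A(X_t)-E_{t-1}[w_t1_A(X_t)]\}$. If $J\subset C$ is an interval with $a|J|\ge1$, then*
$$\Big\|\sup_{I\subset J\text{ interval}}|M^w(I)|\Big\|_4\le K(a|J|)^{1/2}.$$

*Proof.* The even terms form a martingale difference sequence, and so do the odd terms. Rosenthal's inequality and (3) give $\|M^w(A)\|_4\le K(a|A|)^{1/2}$ when $a|A|\ge1$.

Bisect $J$ repeatedly until the cells have length in $[1/a,2/a)$. At level $r$, the maximum of $|M^w|$ over the cells has $L^4$ norm at most $K2^{r/4}(a|J|2^{-r})^{1/2}$. These bounds sum to $K(a|J|)^{1/2}$.

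Each $I$ is a disjoint union of at most two cells per level and at most two pieces of last-level cells. By (3), a piece of a last-level cell $J'$ contributes at most $|M^{|w|}(J')|+4R$. ∎

Fix a bounded Borel function $g$ supported in $[-u_0,u_0]$. Let $\kappa=\int g^2$ and $I_n=[x_0-u_0h,x_0+u_0h]$. Define
$$Y_t=\chi_t(ah)^{-1/2}W_t\,g\Big(\frac{X_t-x_0}h\Big),\qquad D_t=(E_t-E_{t-1})(Y_{t-1}+Y_t),$$
with $Y_t=0$ unless $1\le t\le n$. The $D_t$ are martingale differences, and $\sum D_t=\sum(Y_t-E_{t-1}Y_t)$. By (3),
$$\sum E_{t-1}Y_t^2\le\kappa R,\qquad\sum ED_t^4\le K\sum EY_t^4\le K/(ah)\to0.\tag{4}$$
As in Lemma 5, $\|\sum D_t\|_4\le K$. Burkholder's inequality then gives
$$E\Big(\sum D_t^2\Big)^2\le K.\tag{5}$$

**Lemma 6.** $\max_k\big|\sum_{t\le k}(D_t^2-E_{t-1}Y_t^2)\big|\to0$ *in probability.*

*Proof.* Write $D_t=A_t+A_t'-E_{t-1}Y_t$, where $A_t=Y_{t-1}-E_{t-1}Y_{t-1}$ and $A_t'=E_tY_t$. Since $p_{t,0}\le K$, we have $(E_{t-1}Y_t)^2\le KhE_{t-1}Y_t^2$. By (4) and (5), the last term of $D_t$ can be dropped.

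The product $A_tA_t'$ vanishes unless $\chi_{t-1}=1$ and $X_{t-1},X_t\in I_n$. The probabilities of these events sum to at most $Kah^2$. Hölder's inequality and (4) give
$$\sum E|A_tA_t'|\le K(ah)^{-1/2}(ah^2)^{1/2}\to0.$$
Also $\max|A_t|=o_P(1)$. We may therefore replace $D_t^2$ by $A_{t+1}^2+(A_t')^2$.

The variables $A_{t+1}^2+(A_t')^2-E_{t-1}Y_t^2$ are $\mathcal F_{t+1}$-measurable and centred given $\mathcal F_{t-1}$. Their variances sum to $O(1/(ah))$. Apply Doob's inequality to the even and odd terms. ∎

The following condition says that the local noise does not feed back into the local time.

**(F)** For every $R$ and $g$, every bounded Lipschitz $\phi$, and all predictable arrays with $|\xi_t|\le1$,
$$E\Big[\phi(\eta_n)\sum_t\xi_tD_t\Big]\to0 .$$

Since $\|\sum\xi_tD_t\|_2\le K$, in checking (F) we may replace $\phi(\eta_n)$ by approximations whose asymptotic $L^2$ error is arbitrarily small.

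Let $M_n(g)$ denote $\sum(Y_t-E_{t-1}Y_t)$ with the factors $\chi_t$ removed.

**Lemma 7.** *Under (F), $E[\phi(\eta_n)(e^{iM_n(g)}-e^{-\kappa v_n/2})]\to0$ for every bounded Lipschitz $\phi$.*

*Proof.* We use McLeish's product [18]. Let $\tau$ be the first $k$ with $\sum_{t\le k}D_t^2>\kappa R+1$. By (4) and Lemma 6, $P(\tau<\infty)\to0$. Put
$$\Pi=\prod_{t\le\tau}(1+iD_t)=1+i\sum_t\xi_tD_t,\qquad\xi_t=1\{t\le\tau\}\prod_{j<t}(1+iD_j).$$
The $\xi_t$ are predictable and bounded by $e^{(\kappa R+1)/2}$. Hence $\Pi$ is bounded in $L^2$, and (F) gives
$$E[\phi(\eta_n)e^{-\kappa v_n/2}(\Pi-1)]\to0.$$

By Lemma 6 and (A2), $\sum D_t^2\le\kappa v_n+o_P(1)$, with equality on $\{\chi_n=1\}$. Let $V_n=e^{iM_n(g)}-\Pi e^{-\kappa v_n/2}$. Since $|\Pi|\le\exp(\frac12\sum D_t^2)$, we have $|V_n|\le2+o_P(1)$ everywhere.

The expansion $e^{ix}=(1+ix)e^{-x^2/2+O(|x|^3)}$ and (4) give $V_n=o_P(1)$ on $\{\chi_n=1\}$. By uniform integrability, $\limsup E|V_n|\le2\limsup P(\chi_n=0)$. Let $R\to\infty$. ∎

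For $G\in L^2$, put $\Delta_tG=(E_t-E_{t-1})G$ and define a measure on $C$ by
$$\mu_G(A)=\sum_{t=1}^nE\big[\{(\Delta_tG)^2+(\Delta_{t+1}G)^2\}1_A(X_t)\big].$$

**Lemma 8.** *We have $\mu_G(C)\le2EG^2$. For predictable $|\xi_t|\le1$,*
$$\Big|E\Big[G\sum\xi_tD_t\Big]\Big|\le K\mu_G(I_n)^{1/2}.$$

*Proof.* The first claim follows from orthogonality of the $\Delta_tG$. The projection $E_t-E_{t-1}$ is self-adjoint and commutes with multiplication by $\xi_t$. Therefore
$$E\Big[G\sum\xi_tD_t\Big]=\sum_tE\big[Y_t(\xi_t\Delta_tG+\xi_{t+1}\Delta_{t+1}G)\big].$$
Now $Y_t$ vanishes unless $X_t\in I_n$. Apply Cauchy–Schwarz and (4). ∎

*Remark.* Lemmas 6–8 and the verifications of (F) below use only $h\to0$ and $ah\to\infty$. They therefore also give $M_n(g)/\sqrt{\kappa v_n}\Rightarrow N(0,1)$ for every such bandwidth, in each of our three settings. For martingale difference errors, this is the central limit theorem for the noise term of a kernel estimator.

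## 4. From the noise to the estimator

**Lemma 9.** *Almost surely, $\Psi$ is a continuous increasing bijection of $\mathbb R$. The variable $\mathbb Z$ has the law of $\arg\max_u\{B(u)-u^2\}$, and $\mathbb D$ has no atoms.*

*Proof.* We have $\liminf B(u)/|u|=-\infty$ on each side of $0$. So for no $y$ is either maximum attained at $u=0$. The first maximum is therefore strictly increasing in $y$ and the second strictly decreasing. Both are convex and nonnegative, which proves the first claim.

Next, $2\mathbb Z\le y$ exactly when $yu-u^2-B(u)$ attains its global maximum on $[0,\infty)$. The maximiser is almost surely unique and is distributed as $y/2$ plus a Chernoff variable. Symmetry of that variable gives the second claim.

Finally, write $B(u)=B^\circ(u)+B(1)\min(u^+,1)$, where $B^\circ$ is independent of $B(1)$. Given $B^\circ$, every $\Psi(y)$ is strictly decreasing in $B(1)$. Hence
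$$\mathbb D=2\int_{-\infty}^0\Psi^++2\int_0^\infty\Psi^-$$
is strictly decreasing in $B(1)$ while $\Psi(0)\ge0$, and strictly increasing afterwards. It takes each value at most twice. ∎

**Proposition 10.** *If $x_0$ is regular and (F) holds, then the classical limit holds at $x_0$.*

*Proof.* **Step 1: an exact identity.** This is an integrated form of Groeneboom's switch relation [13]. All sums are over $X_t\in C$, and almost surely no $X_t$ equals $x_0$. Let
$$Q_+(\theta)=\max_{x\ge x_0}\sum_{x_0<X_t\le x}(\theta-Z_t),\qquad Q_-(\theta)=\max_{x\le x_0}\sum_{x\le X_t<x_0}(Z_t-\theta).$$
For nondecreasing $g$ with $g(x_0)=\theta$,
$$\sum_{X_t>x_0}(Z_t-g(X_t))^2=\sum_{X_t>x_0}(Z_t-\theta)^2+2\int_\theta^\infty\sum_{g(X_t)>y}(y-Z_t)\,dy .$$
The inner sum is at least $\sum_{X_t>x_0}(y-Z_t)-Q_+(y)$. A single $g$ attains this bound for almost all $y$, because the number of terms in a maximising sum for $Q_+(y)$ is nondecreasing in $y$.

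The minimum over $g$ thus has derivative $2Q_+(\theta)$ in $\theta$. Treating the left side in the same way gives
$$\mathrm{RSS}_n'(\theta)=2\{Q_+(\theta)-Q_-(\theta)\}.$$

Let $\theta_0=f(x_0)$. For $x_0+uh\in C$, let $\sum^u$ be the sum over $X_t$ between $x_0$ and $x_0+uh$, multiplied by the sign of $u$. Define
$$N_n(u)=\frac{\sum^u1}{ah},\qquad S_n(u)=\frac{\sum^uW_t}{\sqrt{ah}},\qquad F_n(u)=\frac{\sum^u(f(X_t)-\theta_0)}{\sqrt{ah}},$$
$$\Psi_n(y)=\max_{u\ge0}\{yN_n-F_n-S_n\}(u)-\max_{u\le0}\{yN_n-F_n-S_n\}(u).$$
The function $\Psi_n$ is nondecreasing. Since $ah^3=1$, it vanishes at $\hat y_n=(\hat f_n(x_0)-\theta_0)/h$, and
$$\mathrm{RSS}_n(\theta_0+hy)-\min\mathrm{RSS}_n=2\int_{\hat y_n}^y\Psi_n.\tag{6}$$

**Step 2: local limits.** It suffices to work along a subsequence with $\eta_n\Rightarrow(\ell,v)$. By (A2), $\ell,v>0$. Lemma 5 and (A2) give, locally uniformly in $u$,
$$N_n(u)=\ell_nu+o_P(1),\qquad F_n(u)=\int_0^u\frac{f(x_0+zh)-\theta_0}{h}\,dN_n(z)=\tfrac12f'(x_0)\ell_nu^2+o_P(1).$$

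The process $S_n$ is the sum of a centred part and $(ah)^{-1/2}\int_{x_0}^{x_0+uh}L_1$. By (A3), the supremum of the latter over $|u|\le U$ has expectation $o(1)U$ on $\Omega_n$, uniformly in $U$.

By Lemma 5, the oscillation of the truncated centred part over an interval of fixed length $\delta$ has fourth moment at most $K\delta^2$ for large $n$. This gives tightness. Lemma 7, applied to step functions $g$, identifies the finite-dimensional limits. Thus
$$(\eta_n,S_n)\Rightarrow((\ell,v),\sqrt vB)$$
locally uniformly, with $B$ independent of $(\ell,v)$.

**Step 3: localisation.** Apply the same bounds on the ranges $|u|\le2^j$ and sum over $j$. This gives
$$\sup_{|u|\ge1}\frac{|S_n(u)|}{|u|^{3/2}}=O_P(1),\qquad\sup_{|u|\ge1}\frac1{|u|}\Big|N_n(u)-\frac1{ah}\int_{x_0}^{x_0+uh}L_0\Big|=o_P(1).$$
With asymptotic probability arbitrarily close to one, $L_0\le Ka$ on $C$ and $L_0\ge ca$ on a fixed neighbourhood of $x_0$. Since $C$ is bounded, it follows that
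$$c|u|\le|N_n(u)|\le K|u|\qquad(|u|\ge1,\ x_0+uh\in C).\tag{7}$$

Monotonicity and $f'(x_0)>0$ give $|f(x)-\theta_0|\ge c'|x-x_0|$ on $C$. With $\gamma=c/(2K)$ and $|u|\ge1/\gamma$,
$$F_n(u)\ge c'\gamma|u|\,\{|N_n(u)|-|N_n(\gamma u)|\}\ge c'\gamma cu^2/2.$$
So the maximisers defining $\Psi_n(y)$ are $O_P(1)$, uniformly for bounded $y$. Hence $\Psi_n$ converges in law, locally uniformly and jointly with $\eta_n$, to the same functional of
$$\ell yu-\tfrac12f'(x_0)\ell u^2-\sqrt vB(u).$$

Rescale $u$ by $\{4v/(\ell f'(x_0))^2\}^{1/3}$ and put $\lambda=\{vf'(x_0)/(2\ell^2)\}^{1/3}$. By Brownian scaling, the limit is
$$\frac{v}{\ell\lambda}\,\Psi(y/\lambda),$$
with $\Psi$ independent of $(\ell,v)$. It is strictly increasing, so $\hat y_n\Rightarrow2\lambda\mathbb Z$. Jointly, the right side of (6) at $y=0$ converges to $(v/\ell)\mathbb D$.

**Step 4: the variance.** By (7), $T_n^{-1/3}/h$ and its reciprocal are $O_P(1)$. Chebyshev's inequality on even and odd terms, (3) and (A2) give
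$$(ah)^{-1}\textstyle\sum^uW_t^2=v_nu+o_P(1).$$
This is locally uniform by monotonicity. In the window defining $\hat\sigma_n^2$, the mean of $W_t$ and the oscillation of $f$ are $o_P(1)$. Therefore $\hat\sigma_n^2=v_n/\ell_n+o_P(1)$, which proves (1).

The right side of (6) is convex in $y$, and its limit tends to infinity as $|y|\to\infty$. So $\mathrm{CI}_n(x_0)$ is an interval of length $O_P(h)$. ∎

## 5. Proof of Theorem 1

Choose a countable family of bounded Lipschitz functions such that every bounded Lipschitz function is a locally uniform limit of a uniformly bounded sequence from it. For $\phi$ in this family and rational $q\in C$, let
$$G_{n,q,\phi}=\phi\big(L_0(q)/a,\ L_2(q)/a\big).$$
For fixed $(q,\phi)$, the measures $\mu_{G_{n,q,\phi}}$ have bounded mass by Lemma 8. Given any subsequence, a diagonal argument yields a further one along which all these measures converge weakly. Let $\mathcal E$ be the union of the sets of atoms of the limits. It is countable.

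Let $x_0\notin\mathcal E$ be regular. Since $I_n$ shrinks to $x_0$, we have $\mu_{G_{n,q,\phi}}(I_n)\to0$. Lemma 8 gives $E[G_{n,q,\phi}\sum\xi_tD_t]\to0$. By (A2),
$$\lim_{q\to x_0}\limsup_n\|G_{n,q,\phi}-\phi(\eta_n)\|_2=0.$$
So (F) holds for $\phi$ in the family, and then for all $\phi$ by tightness of $\eta_n$. Proposition 10 gives the first claim. The second follows by dominated convergence along subsequences. ∎

## 6. Proof of Theorem 2

**Regeneration.** Use Nummelin's splitting [19]: with probability $s(\Phi_{t-1})$, time $t$ is declared a regeneration and $\Phi_t$ is drawn from $\nu$. Let $\mathcal F_t$ contain the chain and these declarations up to time $t$. This enlargement does not change the $p_{t,k}$.

Let $\tau_0=0$, and let $\tau_1<\tau_2<\cdots$ be the regeneration times. They are almost surely finite. The blocks $\mathcal B_j=(\Phi_t:\tau_j\le t<\tau_{j+1})$ are independent, and identically distributed for $j\ge1$. Normalise $\pi$ to be the mean occupation measure of $\mathcal B_1$.

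Let $l_j=\tau_{j+1}-\tau_j$, and let $e_j$ be the sum of $e$ over $\mathcal B_j$. Put
$$\mathcal N(r)=\#\{k\ge0:l_1+\dots+l_k\le r\},\qquad U(r)=E\mathcal N(r),\qquad a_n=U(n).$$
By the renewal property, the number of renewals in any interval of length $r$ has mean at most $U(r)$ and second moment at most $2U(r)^2$.

Since $\sum_{j\le\mathcal N(r)}(l_j\wedge r)\le2r$, Wald's identity gives Erickson's bound [12], $U(r)E(l_1\wedge r)\le2r$. Markov's inequality then yields
$$P(\mathcal N(n)\le k)\le2k/a,\qquad P(U(l_1)\ge z)\le2/z.\tag{8}$$
For the second bound, apply $P(l_1\ge r)\le2/U(r)$ at the least positive integer $r$ with $U(r)\ge z$. In particular, $\mathcal N(n)/a$ is tight in $(0,\infty)$, a fact that goes back to Chen [7].

**Regularity.** The number of regenerations up to time $n$ is $\mathcal N(n-\tau_1)=\mathcal N(n)+O_P(1)$. The law of large numbers over blocks gives
$$\mathcal N(n)^{-1}\sum_{t<n}q(\Phi_t)\to\pi(q)\quad\text{in probability, for }q\in L^1(\pi).$$
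Apply this to $e$, to $p_k(\cdot,x_0)$, and to $\sup_{|x-x_0|\le\delta}|p_k(\cdot,x)-p_k(\cdot,x_0)|$. The integral of the last function tends to zero with $\delta$, by dominated convergence. This proves (A1) and (A2), and also
$$\eta_n=(\bar p_0(x_0),\bar p_2(x_0))\,\mathcal N(n)/a+o_P(1),\qquad L_0(x_0)/T_n\to\varrho.$$

In case (a), (A3) is trivial. In case (b), let $J=\lceil a^{7/6}\rceil$ and $\Omega_n=\{e_0\le\sqrt a,\ \mathcal N(n)\le J\}$. For $j\ge1$, the block sums of $p_1(\cdot,x)$ are i.i.d., centred, and bounded in absolute value by $e_j$. On $\Omega_n$, the final incomplete block contributes at most $\max_{j\le J}e_j$. Doob's inequality gives
$$E[|L_1(x)|1_{\Omega_n}]\le K\sqrt J=o(a^{2/3}),$$
uniformly in $x$.

**Condition (F).** By tightness, it suffices to treat $G=\phi(\mathcal N(n)/a)$, with $\phi$ Lipschitz and constant on some $[z_0,\infty)$. Then $G$ depends only on $l_1,\dots,l_J$, where now $J=\lceil z_0a\rceil$.

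Let $G^{(j)}$ be obtained by setting $l_j=0$. This increases $\mathcal N(n)$ by at most the number of points in $(n-l_j,n]$ of a renewal process independent of $l_j$. The second moment bound and (8) give
$$E|G-G^{(j)}|^{3/2}\le KE\min\{1,U(l_j)/a\}^{3/2}\le K\int_0^1z^{1/2}\frac{dz}{az}\le\frac Ka.\tag{9}$$

Let $\mathcal G_j=\sigma(\mathcal B_0,\dots,\mathcal B_j)$, and let $d_j'$ be the martingale differences of $G$ for this filtration. Since $G^{(j)}$ does not involve $\mathcal B_j$, we have $\|d_j'\|_{3/2}\le2\|G-G^{(j)}\|_{3/2}$.

Put $d_j=E[G\mid\mathcal F_{\tau_{j+1}}]-E[G\mid\mathcal F_{\tau_j}]$. Because $\mathcal G_{j-1}\subset\mathcal F_{\tau_j}\subset\mathcal G_j$, we may replace $G$ in this formula by $d_j'+d_{j+1}'$. So (9) gives
$$\sum_{j=0}^JE|d_j|^{3/2}\le K.$$

Let $M_j$ and $Q_j$ be the sums of $\xi_tD_t$ and of $D_t^2$ over $\tau_j<t\le\tau_{j+1}$. Optional sampling and the Hölder and Burkholder inequalities give
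$$\Big|E\Big[G\sum\xi_tD_t\Big]\Big|=\Big|\sum_{j=0}^JE[d_jM_j]\Big|\le K\Big(E\sum_{j=0}^JQ_j^{3/2}\Big)^{1/3}.$$

We have $E_{t-1}Y_t^2\le\kappa e(\Phi_{t-1})/a$ and $Ee_1<\infty$. Lemma 6 therefore gives
$$\max_{j\le J}Q_j\le\kappa\max_{j\le J}e_j/a+o_P(1)=o_P(1).$$
Thus $\sum_{j\le J}Q_j^{3/2}=o_P(1)$. This sum is bounded by $(\sum D_t^2)^{3/2}$, which is uniformly integrable by (5). Hence (F) holds, and Proposition 10 applies. ∎

## 7. Proof of Theorem 3

All constants below are uniform over the class (2). From (2), for $m\le t\le n$,
$$t/s_t\le a_t\le Kt/s_t,\qquad m/t\le a_m/a_t\le K(m/t)^{1-H}.$$
In particular, $a_n\ge n^{1-H}/K_0\to\infty$.

### Step 0: density bounds

Let $\omega(z)=(1+cz^2)^{-2}$. For small $c$, the Fourier transforms satisfy
$$|\hat g_0|\le\omega,\qquad|\hat g_l|\le K\omega,\qquad|\hat g_1(z)|+|\hat g_2(z)-\hat g_0(z)|\le K|z|\omega(z).$$
Indeed, all are $O(z^{-4})$ at infinity. Also $|\hat g_0(z)|\le1-z^2/4$ near zero, and $|\hat g_0|<1$ elsewhere. The functions $\hat g_1$ and $\hat g_2-\hat g_0$ are Lipschitz and vanish at zero. We will use repeatedly that
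$$\prod_j\omega(b_jz)\le\omega\Big(z\big(\textstyle\sum_jb_j^2\big)^{1/2}\Big).$$

Let $q_r$ be the density of $\sum_{j<r}b_j\varepsilon_{t-j}$. Then
$$\|q_r\|_\infty\le K/s_r,\qquad\|q_r'\|_\infty\le K/s_r^2,\qquad\inf_{|x|\le As_r}q_r(x)\ge c_A/s_r.\tag{10}$$
The upper bounds follow by Fourier inversion. For the lower bound, consider two cases.

- If $\max_{j<r}|b_j|/s_r\to0$ along a sequence, the standardised densities converge uniformly to the normal density. This follows from Lindeberg's theorem and domination of the transforms by $\omega$.
- If some $|b_j|\ge\delta s_r$, condition on the other terms. Their sum lies in $[-2s_r,2s_r]$ with probability at least $3/4$. Now use that $g_0$ is positive and continuous.

For $1\le r\le t$, write $X_{t,r}=E_{t-r}X_t$. For functions $\Gamma\ge0$ and $k\ge r$,
$$E\big[(1+\zeta_{t-k}^4)\,\Gamma(x-X_{t,r})\big]\le K(\|\Gamma\|_1+s_r\|\Gamma\|_\infty)/s_t.\tag{11}$$
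This is immediate if $s_t^2\le2s_r^2$. Otherwise, Fourier inversion bounds the density of $E_0[1+\zeta_{t-k}^4;X_{t,r}\in dx]$ by $K(s_t^2-s_r^2)^{-1/2}\le K/s_t$.

### Step 1: upper bounds and continuity

Let $\bar W_t=\sum_{j\ge1}\psi_j\zeta_{t-j}$. Each $p_{t,k}(x)$ is a fixed linear combination of terms $\bar W_t^ig_l(x-X_{t,1})$ with $i+l\le k$. Jensen's inequality gives $\bar W_t^4\le K\sum_{j\ge1}|\psi_j|\zeta_{t-j}^4$. By (11),
$$E|p_{t,k}(x)|+E|p_{t,k}'(x)|\le K/s_t.$$
Hence $E|L_k(x)|+E|L_k'(x)|\le Ka$. Since $p_{t,0}\le\|g_0\|_\infty$, this proves (A1) and the continuity part of (A2).

### Step 2: the endogeneity bias

We show that
$$\sup_x\big\{E|L_1(x)|+E|L_2(x)-\sigma^2L_0(x)|\big\}=o(a^{2/3}).\tag{12}$$
Expand $W_t$ and $W_t^2-\sigma^2$. Terms involving $\zeta_{t+1}$ contribute zero, which settles case (a). Each remaining term is a multiple of one of
$$V_t=\zeta_{t-k},\qquad V_t=\zeta_{t-k}^2-1,\qquad V_t=\zeta_{t-i}\zeta_{t-k}\quad(0\le i<k).$$
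The coefficients are absolutely summable with weight $k+1$.

Let $\lambda_t$ be the continuous density at $x$ of $E_{t-1}[V_t;X_t\in dx]$. By (11), $E\lambda_t^2\le K/s_t$. So the terms with $t\le k$ contribute at most $Kk$ in $L^1$.

For $k<r\le t$, we have $E_{t-r}\lambda_t=\gamma_r(x-X_{t,r})$, where $|\hat\gamma_r(z)|\le K|b_kz|\omega(s_rz)$. Therefore
$$\|\gamma_r\|_\infty\le K|b_k|s_r^{-2},\qquad\|\gamma_r'\|_\infty\le K|b_k|s_r^{-3},\qquad\|\gamma_r'\|_2^2\le Kb_k^2s_r^{-5}.$$
Here $|b_k|\le s_{k+1}\le K(k+1)$. For $t>k$, decompose
$$\lambda_t=(\lambda_t-E_{t-k-1}\lambda_t)+\sum_{r=k+1}^{t-1}(E_{t-r}-E_{t-r-1})\lambda_t+E_0\lambda_t.$$

The first terms are uncorrelated at distances greater than $k$. Their sum has $L^2$ norm at most $K\sqrt{(k+1)a}$. In case (b), $\gamma_r=0$, so (12) follows.

For fixed $r$, the middle terms are orthogonal in $t$. Each has second moment $E\Gamma(x-X_{t,r+1})$, where $\Gamma(y)=\operatorname{Var}\gamma_r(y-b_r\varepsilon_0)$. We have $\|\Gamma\|_1\le b_r^2\|\gamma_r'\|_2^2$ and $\|\Gamma\|_\infty\le b_r^2\|\gamma_r'\|_\infty^2$. By (11), that moment is at most $Kb_k^2b_r^2s_r^{-5}/s_t$. Consequently
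$$\Big\|\sum_{t>k}(\lambda_t-E_0\lambda_t)\Big\|_2\le K(k+1)\sqrt a\,\Big(1+\sum_{1\le r<n}|b_r|s_r^{-5/2}\Big).\tag{13}$$
By Cauchy–Schwarz and (2), the range $m\le r<2m$ contributes at most $K\sqrt m\,s_m^{-3/2}$ to the last sum. Summing over dyadic $m$ bounds that sum by $K\Theta_n$.

Finally, $|E_0\lambda_t|\le K(k+1)s_t^{-2}$. Since $t/s_t\le a$, we have $\sum_ts_t^{-2}\le\sqrt a\,\Theta_n$. The left side of (12) is therefore at most $K\sqrt a\,\Theta_n$, which settles case (c).

This proves (A3) and $v_n=\sigma^2\ell_n+o_P(1)$.

### Step 3: the local time does not degenerate

Write $p_t=p_{t,0}(x_0)$. For $r<t$,
$$E_rp_t=q_{t-r}(x_0-E_rX_t)\le K/s_{t-r}.\tag{14}$$
Let $\Sigma(r)=\sum_{2r<t\le3r}p_t$, where $\sqrt n\le r\le n/3$. Applying (14) twice gives $E_r\Sigma(r)^2\le Ka_r^2$.

Let $\mathcal A_r\in\mathcal F_r$ be the event that $|x_0-E_rX_t|\le As_r$ for at least half of the $t\in(2r,3r]$. By (2) and Markov's inequality, $P(\mathcal A_r^c)\le K/A^2$. On $\mathcal A_r$, (10) gives $E_r\Sigma(r)\ge c_Aa_r$. The Paley–Zygmund inequality then gives $c=c(A)\in(0,1)$ such that
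$$P(\Sigma(r)\ge ca_r\mid\mathcal F_r)\ge c\quad\text{on }\mathcal A_r.$$

Fix $k$ and take $r_i=\lfloor4^{-i}n\rfloor$ for $1\le i\le k$. The intervals $(r_i,3r_i]$ are disjoint. With probability at least $1-2K/A^2$, at least $k/2$ of the events $\mathcal A_{r_i}$ occur. Each occurrence starts a trial with conditional success probability at least $c$. Therefore
$$P\big(L_0(x_0)<ca_{r_k}\big)\le2K/A^2+(1-c)^{k/2}.$$
Take $A$ large and then $k$ large. Since $a_{r_k}\ge(r_k/n)a$, we get $1/\ell_n=O_P(1)$. Together with Step 2, this completes (A2).

### Step 4: condition (F)

Let $m=\lceil\delta n\rceil$ and
$$\tilde L=\sum_{t=m}^nE_{t-m}p_t=\sum_{t=m}^nq_m(x_0-X_{t,m}).$$
The variables $\tilde p_t=p_t-E_{t-m}p_t$ are uncorrelated at distances at least $m$. For $i\le t<i+m$, (14) gives $|E\tilde p_i\tilde p_t|\le K/(s_is_{t-i+1})$. Thus
$$E|L_0(x_0)-\tilde L|\le K(a_m+\sqrt{aa_m})\le K\delta^{(1-H)/2}a.\tag{15}$$
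It therefore suffices to check (F) for $G=\phi(\tilde L/a)$ with $\delta$ fixed.

By (10), changing one $\varepsilon_t$, $t\ge1$, by $z$ changes $G$ by at most
$$K|z|\,a^{-1}s_m^{-2}\sum_{j<n}|b_j|\le K|z|(s_n/s_m)^2n^{-1/2}\le K_\delta|z|n^{-1/2}.$$
Hence $|\Delta_tG|\le K_\delta(1+|\varepsilon_t|)n^{-1/2}$, and
$$\mu_G(I_n)\le K_\delta\max_{t\le n}E\big[(1+\varepsilon_t^2+\varepsilon_{t+1}^2)1_{I_n}(X_t)\big].$$
This tends to zero, because $P(X_t\in I_n)\le Kh$ and $\varepsilon_0^2$ is integrable. Lemma 8 gives (F), and Proposition 10 completes the proof. ∎

## 8. Proof of Proposition 4

**(i)** Let $f(x)=x$, let the $X_t$ be i.i.d. uniform on $C$, and let the $W_t$ be independent standard normal variables. Here $\eta_n$ is deterministic, so (F) holds. The event $A_m=\{f(x_0)\notin\mathrm{CI}_m(x_0)\}$ therefore has probability tending to $\alpha$.

For $n=2m$, modify the design: if $A_m$ occurs, place all later regressors outside $C$. Every interior point is still regular, with $a_n=n$. The noncoverage probability is now $P(A_m\cup A_{2m})$, computed for the unmodified sample.

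The indicator $1_{A_{2m}}$ is symmetric in the two independent halves of that sample. Its centred conditional expectations given each half are orthogonal projections onto orthogonal subspaces. So each carries at most half of its variance, and $\operatorname{Corr}(1_{A_m},1_{A_{2m}})\le2^{-1/2}$. It follows that
$$\liminf P(A_m\cup A_{2m})\ge\alpha+(1-2^{-1/2})\alpha(1-\alpha)>\alpha.$$

**(ii)** Take $W_t=\zeta_t=\varepsilon_t$ standard normal, $b_j=\rho^j$ with $\rho=1-n^{-1/2}$, and $X_t^0=-n^{1/4}$. Then $a\asymp n^{3/4}$. Put $\beta_n=2n^{-1/4}\asymp a^{-1/3}$. By Gaussian regression,
$$Ep_{t,1}(x)=(x+n^{1/4})s_t^{-2}\,Ep_{t,0}(x).$$
We have $s_t^2\sim\sqrt n/2$ uniformly for $t\ge n^{3/4}$. The earlier terms contribute $O(n^{1/4})$ to $EL_1-\beta_nEL_0$. Hence $EL_1-\beta_nEL_0=o(a^{2/3})$ uniformly on $C$, and $n^{-3/4}EL_0(x_0)$ has a positive limit.

Next, $\sum_r\rho^rs_r^{-5/2}=O(1)$, so (13) gives $\|L_1(x)-EL_1(x)\|_2\le K\sqrt a$. The bound (15) holds uniformly in the point. There $\operatorname{Var}X_{t,m}\le\rho^{2m}s_n^2$, which decays faster than every power of $n$. So $E|L_0(x)-EL_0(x)|=o(a)$ uniformly. Combining these estimates,
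$$\sup_CE|L_1-\beta_nL_0|=o(a^{2/3}).$$

Thus the errors $W_t-\beta_n$ satisfy (A3). Step 2 still gives $E|L_2-L_0|\le K\sqrt a\,\Theta_n=o(a)$, and Steps 1, 3 and 4 are unchanged. Proposition 10 therefore applies to the responses $Z_t-\beta_n$, whose estimator is $\hat f_n-\beta_n$. The normalising factor in (1), multiplied by $\beta_n$, tends in probability to a positive constant. ∎
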